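\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\kb}{\overline{k}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fl}{\mathrm{Fl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bpd}{{\mathbb{P}^2_k}^\vee}
\newcommand{\Pq}{\mathbb{P}^{14}_k}
\newcommand{\Pqd}{{\mathbb{P}^{14}_k}^\vee}
\newcommand{\Hilb}{\mathrm{Hilb}_{24}\bigl(\bpd\bigr)}
\newcommand{\wtF}{\widetilde{\F}}
\newcommand{\wtP}{\widetilde{\mathbb{P}}_k^{14}}
\newcommand{\SL}{\mathfrak{sl}_3}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Reconstructing general plane quartics \\ by way of the Fermat curve}
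\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pacini and Testa proved that, in characteristic different from $2$ and $3$, the map sending a plane quartic to its configuration of inflection lines is birational onto its image. We give a short, self-contained proof: the fiber over the configuration of the Fermat quartic is one reduced point. We also exhibit two distinct smooth quartics with the same inflection lines.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout, $k$ is a field in which $6$ is invertible and $\kb$ is an algebraic closure of $k$. The lines having contact of order at least $3$ with a general plane quartic $C$ are its \emph{inflection lines}. They form a subscheme $\fl(C)$ of length $24$ of the dual plane. We are concerned with the following question.
\begin{equation} \label{eq:que} \tag{$\mathscr{Q}$}
\text{\emph{Is the rational map $C \mapsto \fl(C)$ birational onto its image?}}
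\end{equation}
Pacini and Testa showed that it is \cite[Theorem~4.9]{PT3}. We give a simpler proof of their theorem, under the same hypothesis on $k$ (Theorem~\ref{thm:main}).

\subsubsection*{Previous work}
Caporaso and Sernesi \cite{CS} recovered a general quartic from its bitangents by specializing to a well-chosen curve. This plan also underlies \cite{PT3} and the present paper. Lehavi \cite{L} extended their theorem to every smooth quartic. The problem for inflection lines was raised in \cite{PT1}, where a general complex quartic is recovered from these lines together with one inflection point. Quartics with many hyperinflection points are treated in \cite{PT2}.

The proof in \cite{PT3} specializes to a quartic with $8$ hyperinflection lines. To exclude singular curves from the fiber, it classifies the quartics whose quartic contravariant $H$ vanishes, computes local multiplicities of inflection schemes, and handles triple lines by valuation estimates based on a Lie algebra identity. Smooth curves are excluded by a normal form argument, and the reducedness of the fiber comes from a computation with linear series on the curve.

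Two ingredients of our proof are due to Pacini and Testa. The first is the identity just mentioned \cite[Proposition~1.12]{PT3}, which we reprove by the classical symbolic method (Lemma~\ref{lem:lie}). The second comes from their later paper \cite{PT4}, where they show that the map $H$ has degree $15$. In the proof of \cite[Theorem~2.1]{PT4}, the identity confines the fiber of $H$ over the Fermat quartic to the linear system~\eqref{eq:shape} below, and our equations~\eqref{eq:rel} are among those found there. That fiber consists of a point of multiplicity $11$ and four reduced points. What we add is that the sextic contravariant cuts it down to a single reduced point, and that this alone answers Question~\eqref{eq:que}. No result of \cite{PT1,PT2,PT3,PT4} is assumed.

\subsubsection*{Methods}
A proper morphism with a fiber equal to one reduced rational point is a closed immersion near that fiber. It is therefore enough to write down some equations valid on the closure of the graph of $C \mapsto \fl(C)$, and to solve them over one configuration, first in $\kb$ and then in $\kb[\e]/(\e^2)$. We use the configuration of the Fermat quartic, which is defined by $u^4+v^4+w^4$ and the monomial $u^2v^2w^2$. All quartics, whether smooth, singular or non-reduced, are covered by the same calculation, and this calculation needs only the formulas for the two invariants of a binary quartic.

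\subsubsection*{Outline}
Section~\ref{sec:inv} recalls the contravariants and proves the Lie algebra identity. Section~\ref{sec:hilb} gives the equations on the closure of the graph, and Section~\ref{sec:fer} solves them. Section~\ref{sec:rec} deduces the theorem. It ends with two complements that the proof does not use: a version for sets of lines (Corollary~\ref{cor:set}), and an example showing that ``general'' cannot be replaced by ``smooth'' (Example~\ref{exa:pair}).

\section{Invariants and contravariants of quartic forms} \label{sec:inv}

A binary quartic $f = f_0y^4+f_1y^3z+f_2y^2z^2+f_3yz^3+f_4z^4$ has the classical $SL_2$-invariants
\begin{equation} \label{eq:ST}
\begin{aligned}
S(f) &= 12f_0f_4-3f_1f_3+f_2^2, \\
T(f) &= 72f_0f_2f_4-27f_0f_3^2-27f_1^2f_4+9f_1f_2f_3-2f_2^3.
\end{aligned}
\end{equation}
We note that
\begin{equation} \label{eq:even}
T(f) = 6f_2\,S(f)-8f_2^3 \qquad \text{if } f_1=f_3=0.
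\end{equation}

We identify the linear form $ux+vy+wz$ with the vector $(u,v,w)$, so that $u,v,w$ are coordinates on the dual plane $\bpd$. Evaluating $S$ and $T$ on the restrictions of a ternary quartic $q(x,y,z)$ to lines gives the classical contravariants $H(q)$ and $K(q)$; see \cite[Chapter~VI]{Sal}. They are the forms in $u,v,w$, of degrees $4$ and $6$, determined by
\begin{equation} \label{eq:HK}
H(q)(1,-s,-t) = S\bigl(q(sy+tz,y,z)\bigr), \qquad
K(q)(1,-s,-t) = T\bigl(q(sy+tz,y,z)\bigr).
\end{equation}
Their coefficients are integer polynomials in those of $q$, and their formation is $SL_3$-equivariant.

\begin{Def}
If $C$ is the plane quartic $q=0$, its \emph{inflection scheme} is $\fl(C) = \{H(q)=K(q)=0\} \subset \bpd$. We also write $\fl(q)$ for it.
\end{Def}

\begin{Exa} \label{exa:fer}
Put $q_0=x^4+y^4+z^4$ and $h_0=u^4+v^4+w^4$. The coefficients of $q_0(sy+tz,y,z)$ are
\begin{equation} \label{eq:ferres}
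(f_0,\dots,f_4) = (1+s^4,\ 4s^3t,\ 6s^2t^2,\ 4st^3,\ 1+t^4),
\end{equation}
and \eqref{eq:ST} gives $S=12(1+s^4+t^4)$ and $T=432s^2t^2$. Hence $H(q_0)=12h_0$ and $K(q_0)=432u^2v^2w^2$. The inflection scheme of the Fermat quartic is thus the finite scheme
\[
Z_0 = \{u^4+v^4+w^4 = u^2v^2w^2 = 0\}.
\]
\end{Exa}

The \emph{apolarity pairing} $[-,-]$ between quartic forms in $x,y,z$ and quartic forms in $u,v,w$ is defined by $[x^iy^jz^n,u^iv^jw^n] = i!\,j!\,n!/24$, all other pairs of monomials being orthogonal. It is perfect, and for every linear form $\ell$ it satisfies
\begin{equation} \label{eq:apol}
[\ell^4,h]=h(\ell).
\end{equation}
In particular, no non-zero $h$ is orthogonal to all fourth powers over $\kb$, so fourth powers span $\kb[x,y,z]_4$. We view $\SL$ as the space of traceless endomorphisms of the space of linear forms, acting on polynomials as derivations.

\begin{Lem} \label{lem:lie}
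We have $[\g q,H(q)]=0$ for all $q \in \kb[x,y,z]_4$ and all $\g \in \SL$.
\end{Lem}

\begin{proof}
On $f=(\alpha y+\beta z)^4$ and $g=(\gamma y+\delta z)^4$, the bilinear form $S(f+g)-S(f)-S(g)$ takes the value $12(\alpha\delta-\beta\gamma)^4$. Write $q=\sum_i \ell_i^4$. The determinant of the restrictions of $\ell_i$ and $\ell_j$ to the line $x=sy+tz$ is $\det(\ell_i,\ell_j,x-sy-tz)$, so \eqref{eq:HK} gives the classical formula
\[
H(q)(\ell) = 6\sum_{i,j}\det(\ell_i,\ell_j,\ell)^4 .
\]
Differentiating \eqref{eq:apol} shows that $[\g(\ell^4),h]$ is the derivative of $h$ at $\ell$ in the direction $\g\ell$. With $d_{ijn}=\det(\ell_i,\ell_j,\ell_n)$, we get
\begin{align*}
[\g q,H(q)] &= 24\sum_{i,j,n} d_{ijn}^3 \det(\ell_i,\ell_j,\g\ell_n) \\
&= 8\sum_{i,j,n} d_{ijn}^3 \bigl(\det(\g\ell_i,\ell_j,\ell_n)+\det(\ell_i,\g\ell_j,\ell_n)+\det(\ell_i,\ell_j,\g\ell_n)\bigr),
\end{align*}
the second line by permuting the indices cyclically. The sum in parentheses is $\operatorname{tr}(\g)\,d_{ijn}=0$.
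\end{proof}

\section{Inflection schemes and the closure of the graph} \label{sec:hilb}

Let $\Pq$ and $\Pqd$ be the projective spaces of quartics in $x,y,z$ and in $u,v,w$. The quartics with finite inflection scheme form an open subset $U \subset \Pq$, which is non-empty by Example~\ref{exa:fer}. Over $U$, the inflection schemes are complete intersections of a quartic and a sextic, so they form a flat family of length $24$. This family defines a morphism
\[
\F \colon U \longrightarrow \Hilb, \qquad C \longmapsto \fl(C).
\]
As in \cite{PT3}, we write $\wtP \subset \Pq\times\Hilb$ for the closure of the graph of $\F$ and $\wtF \colon \wtP \to \Hilb$ for the second projection. If $(D,Z)\in\wtP$, then $Z$ is called a \emph{configuration of inflection lines associated to $D$}.

Following \cite[Section~3]{PT3}, we also keep track of $H$. Let
\[
X \subset \Pq \times \Pqd \times \Hilb
\]
be the closure of $\{(q,H(q),\fl(q)) : q \in U\}$. Both $\wtP$ and $X$ carry the reduced structure, so they are integral projective schemes.

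\begin{Lem} \label{lem:eq}
Let $R$ be a local $k$-algebra and let $(q,h,Z)$ be an $R$-point of $X$. Then the forms $h$, $H(q)$ and $K(q)$ vanish on the scheme $Z$, and $[\g q,h]=0$ for all $\g\in\SL$.
\end{Lem}

\begin{proof}
The universal subscheme $\pi \colon \mathscr{Z} \to \Hilb$ is finite and flat, so $\pi_*\sO_{\mathscr{Z}}(d)$ is a vector bundle whose formation commutes with base change. Each of the stated conditions is therefore the vanishing of a section of a vector bundle on $X$. These sections vanish at all $\kb$-points lying over $U$, by the definition of $\fl$ and Lemma~\ref{lem:lie}. As $X$ is integral, they vanish identically.
\end{proof}

\section{The configuration of inflection lines of the Fermat quartic} \label{sec:fer}

\begin{Prop} \label{prop:fiber}
The scheme-theoretic fiber of the projection $\varphi \colon X \to \Hilb$ over $Z_0$ is the reduced point $(q_0,h_0,Z_0)$.
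\end{Prop}

\begin{proof}
The point lies in the fiber by Example~\ref{exa:fer}. Let $R$ be $\kb$ or $\kb[\e]/(\e^2)$, and let $(q,h,Z_0)$ be an $R$-point of the fiber. It suffices to show that $q=q_0$ and $h=h_0$, up to units of $R$.

\subsubsection*{Step 1: the linear conditions}
The ideal $(h_0,u^2v^2w^2)$ is a complete intersection, hence saturated, so $h_0$ spans the quartics vanishing on $Z_0$. By Lemma~\ref{lem:eq}, we may take $h=h_0$, and then $[\g q,h_0]=0$ for all $\g\in\SL$. Now $[\g q,h_0]$ is the sum of the coefficients of $x^4,y^4,z^4$ in $\g q$. Taking $\g=x\partial_y$ shows that $x^3y$ does not occur in $q$. Taking $\g=x\partial_x-y\partial_y$ shows that $x^4$ and $y^4$ have the same coefficient in $q$. The same holds for every ordered pair of variables, so
\begin{equation} \label{eq:shape}
q = a(x^4+y^4+z^4)+b_1y^2z^2+b_2z^2x^2+b_3x^2y^2+xyz(c_1x+c_2y+c_3z).
\end{equation}
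From now on we use only that $H(q)$ and $K(q)$ vanish on $Z_0$. This condition is preserved by cyclic permutations of $x,y,z$, so we may permute the indices $1,2,3$ cyclically in any of its consequences.

Let $s\in\kb$ be any of the four distinct roots of $s^4=-1$. The point $[1,-s,0]$ lies on $Z_0$, and the coefficients of $q(sy,y,z)$ are
\begin{equation} \label{eq:res}
(f_0,\dots,f_4) = (b_3s^2,\ \ c_1s^2+c_2s,\ \ b_1+c_3s+b_2s^2,\ \ 0,\ \ a).
\end{equation}

\subsubsection*{Step 2: the points of the fiber}
Let $R=\kb$. Both $S$ and $T$ vanish on \eqref{eq:res}. In particular
\[
S = (b_1^2-b_2^2)+2b_1c_3\,s+(12ab_3+2b_1b_2+c_3^2)\,s^2+2b_2c_3\,s^3
\]
vanishes for four values of $s$, and therefore
\begin{equation} \label{eq:rel}
b_1^2=b_2^2, \qquad b_1c_3=0, \qquad 12ab_3+2b_1b_2+c_3^2=0,
\end{equation}
together with their cyclic permutations. Suppose that some $b_i$ is non-zero. By the first relation all $b_i$ are non-zero, and by the second all $c_i$ vanish. Then $f_1=f_3=0$, and \eqref{eq:even} gives $f_2=b_1+b_2s^2=0$ for four values of $s$. This forces $b_1=0$, a contradiction. So all $b_i$ vanish, and by the third relation so do all $c_i$. Thus $q=aq_0$.

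\subsubsection*{Step 3: the tangent space}
Let $R=\kb[\e]/(\e^2)$. By Step~2, we may assume that $a=1$ and that all $b_i$ and $c_i$ lie in $(\e)$. The point $[1,-s,-t]$ with coordinates in $R[t]/(t^2)$ satisfies both equations of $Z_0$. Hence $S$ and $T$ vanish on the form $f=q(sy+tz,y,z)$, which has coefficients in $R[t]/(t^2)$. Modulo $t$, this form is given by \eqref{eq:res}. Modulo $\e$, it equals $4s^3t\,y^3z+z^4$, by \eqref{eq:ferres}. Thus
\[
f_0,f_2,f_3 \in (\e), \qquad f_4 \in 1+(\e), \qquad f_1 \in 4s^3t+c_1s^2+c_2s+(\e t).
\]
Since $\e^2=t^2=0$, the formulas \eqref{eq:ST} reduce to
\[
S(f) \equiv 12b_3s^2 \pmod{t}, \qquad T(f) = -27f_1^2f_4 = 216\,(c_1s+c_2)\,t .
\]
Both expressions vanish for all four values of $s$, so $b_3=c_1=c_2=0$. By cyclic symmetry, $q=q_0$.
\end{proof}

\section{The reconstruction theorem} \label{sec:rec}

We use the following standard fact: if a proper morphism of noetherian schemes has a finite fiber over a point, then it is finite over an open neighborhood of that point \cite[Tag~02OH]{SP}.

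\begin{Thm} \label{thm:main}
Over any field $k$ of characteristic different from $2$ and $3$, there is an open neighborhood $W \subset \Hilb$ of $Z_0$ such that $\wtF^{-1}(W)\to W$ is a closed immersion. In particular, $\wtF$ is birational onto its image. Moreover, if $C$ lies in the dense open set $\F^{-1}(W)$, then $C$ is the only plane quartic, singular or not, having $\fl(C)$ as an associated configuration of inflection lines.
\end{Thm}

\begin{proof}
The morphism $\varphi$ is proper, and its fiber over $Z_0$ is $\Spec k$ by Proposition~\ref{prop:fiber}. So $\varphi$ is finite over a neighborhood of $Z_0$, and by Nakayama's lemma $\sO \to \varphi_*\sO_X$ is surjective on a smaller neighborhood $W$. In other words, $\varphi$ is a closed immersion over $W$.

Write $\varphi=\wtF\circ p$, where $p \colon X\to\wtP$ forgets $h$. The morphism $p$ is proper and dominant, hence surjective. Over $W$ it is a closed immersion, because $\varphi$ is one and $\wtF$ is separated. Since $\wtP$ is reduced, $p$ is an isomorphism over $W$, and the first assertion follows. The open set $\wtF^{-1}(W)$ contains $(q_0,Z_0)$, so it is dense in the integral scheme $\wtP$. This gives the remaining assertions.
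\end{proof}

This completes the answer to Question~\eqref{eq:que}. We turn to the two complements. In the first, an inflection line of an arbitrary quartic is a line on which its equation is divisible by the cube of a non-zero linear form.

\begin{Cor} \label{cor:set}
Suppose that $k=\kb$ and that $C$ is a general plane quartic. Then no other plane quartic has the same set of inflection lines as $C$.
\end{Cor}

\begin{proof}
First, the points of the inflection scheme are exactly the inflection lines: a binary quartic $f$ is divisible by a cube if and only if $S(f)=T(f)=0$. To see this, use $SL_2$ to arrange that $f_0=0$. If $f_1=0$, both conditions say that $f_2=0$. If $f_1\ne0$, a substitution $y\mapsto y+\lambda z$ makes $f_2=0$, and then both conditions say that $f_3=f_4=0$.

Next, $\fl(C)$ is reduced. Indeed, let $I\subset\Pq\times\bpd$ be the universal inflection scheme. The triples $(q,\ell,P)$ such that $q|_\ell$ vanishes to order at least $3$ at $P\in\ell$ form a $\mathbb{P}^{11}$-bundle over the flag variety, which surjects onto $I$. So $I$ is irreducible of dimension at most $14$. For $q=y^3z+xz^3$, the expressions \eqref{eq:HK} are $-3s$ and $-27t$, so $I\to\Pq$ is unramified at the point $(q,\{x=0\})$. The ramification locus therefore has dimension at most $13$ and misses the general fiber.

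Now let $D$ have the same set of inflection lines as $C$. Then $\fl(D)$ is finite, hence of length $24$, and it contains the $24$ distinct points of $\fl(C)$. So $\fl(D)=\fl(C)$, and $D=C$ by Theorem~\ref{thm:main}.
\end{proof}

The introduction of \cite{PT1} asks whether a smooth plane quartic can be recovered from its inflection lines alone. The next example shows that this is not always possible, even over $\mathbb{C}$.

\begin{Exa} \label{exa:pair}
Suppose that $k=\kb$ has characteristic different from $2$, $3$ and $11$, and put
\[
q_b = x^4+y^4+z^4+b\,(x^2y^2+y^2z^2+z^2x^2).
\]
The partial derivatives show that the curve $q_b=0$ is smooth for $b\notin\{2,-2,-1\}$. The forms $H(q_b)$ and $K(q_b)$ are invariant under permutations and sign changes of $u,v,w$. They are thus polynomials in the elementary symmetric functions $e_1,e_2,e_3$ of $u^2,v^2,w^2$. We have
\[
q_b(sy,y,z) = (1+bs^2+s^4)\,y^4+b(1+s^2)\,y^2z^2+z^4,
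\]
so \eqref{eq:ST} and \eqref{eq:even} determine both forms modulo $e_3$:
\[
H(q_b) = (b^2+12)\,e_1^2+12(b-2)\,e_2, \qquad K(q_b) = 6b\,e_1H(q_b)-8b^3e_1^3+\gamma e_3
\]
for some $\gamma\in k$. The form $q_b(y+z,y,z)=(b+2)(y^2+yz+z^2)^2$ has $S=9(b+2)^2$ and $T=54(b+2)^3$. Evaluating at $(1,-1,-1)$ therefore gives $\gamma=108(b^3-3b^2+4)$.

Now let $b$ be either of the two distinct roots $(-15\pm3\sqrt{33})/2$ of $b^2+15b-18$. Neither root lies in $\{0,2,-2,-1\}$. We have $b^2+12=-15(b-2)$ and $\gamma=128b^3$, so
\[
H(q_b)=3(b-2)(4e_2-5e_1^2), \qquad K(q_b)=6b\,e_1H(q_b)+8b^3(16e_3-e_1^3).
\]
Hence these two distinct smooth quartics have the same inflection scheme, namely $\{4e_2=5e_1^2,\ 16e_3=e_1^3\}$.
\end{Exa}

\end{document}
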